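\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\HC}{\mathrm{H}}
\newcommand{\ol}{\mathfrak{o}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\bsl}{\backslash}

\title{The coarse relative trace formulae of Jacquet--Rallis\\ by a sign-reversing involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Zydor's coarse Jacquet--Rallis trace formulae, the same for linear and for unitary groups. The truncated kernel is an alternating sum over flags. An involution that preserves Harder--Narasimhan polygons cancels its terms in pairs, up to rapidly decreasing errors, so no truncation operator is needed. The dependence on the truncation parameter and the equivariance both follow from differential equations with constant coefficients. The geometric side is then a corollary of the spectral side.
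\end{abstract}

\renewcommand{\abstractname}{Résumé}
\begin{abstract}
Nous donnons une preuve courte des formules des traces grossières de Jacquet--Rallis dues à Zydor, commune aux cas linéaire et unitaire. Une involution qui préserve les polygones de Harder--Narasimhan compense deux à deux les termes du noyau tronqué. La dépendance en le paramètre de troncature et l'équivariance résultent d'équations différentielles à coefficients constants. Le côté géométrique se déduit du côté spectral.
\end{abstract}

\section*{Introduction}

\subsection{The context}

Jacquet and Rallis \cite{JR} proposed to prove the global Gan--Gross--Prasad conjecture for $U(n)\times U(n+1)$ by comparing two relative trace formulae. W.~Zhang \cite{Zh} carried out the comparison for test functions subject to local conditions that make the integrals converge. Zydor \cite{Z} then established both formulae for all smooth compactly supported test functions. We prove Zydor's theorems again by a much shorter route.

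Let $E/F$ be a quadratic extension of number fields, with conjugation $x\mapsto\bar x$ and quadratic character $\eta$. Let $\A$ be the ring of adeles of $F$, and put $|t|=|N_{E/F}t|_\A^{1/2}$ for $t\in\A_E^\times$. For an $F$-group $L$ write $[L]=L(F)\bsl L(\A)$.

Let $W=V\oplus Fe_0$ be an $F$-vector space of dimension $m=n+1$. Equip $W_E=W\otimes E$ with a non-degenerate hermitian form for which $e_0\perp V_E$. We have six $F$-groups:
\[
G=\mathrm{GL}(V)\subset\tG=\mathrm{GL}(W),\qquad G_E\subset\tG_E,\qquad U=U(V_E)\subset\tU=U(W_E),
\]
where $G_E$ and $\tG_E$ are the restrictions of scalars of $\mathrm{GL}(V_E)$ and $\mathrm{GL}(W_E)$. We treat the two formulae together, with the following notation.
\[
\begin{array}{l|cccc}
 & \bL & \bH & H & S\\ \hline
\text{linear case} & G_E\times\tG_E & G_E\times G\times\tG & G & \{g\in\tG_E: g\bar g=1\}\\
\text{unitary case} & U\times\tU & U\times U & U & \tU
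\end{array}
\]
An element of $\bH$ is written $h=(h_1,h_2,h_3)$, with the convention $h_3=h_2$ in the unitary case. In the linear case fix $s,s'\in\C$ and define characters of $\bH(\A)$ and $H(\A)$ by
\[
\xi(h)=|\det h_1|^s|\det h_2|^{s'}\eta(\det h_2)^{n+1}\eta(\det h_3)^n,\qquad
\xi_0(y)=|\det y|^{s+s'}\eta(\det y).
\]
In the unitary case $\xi$ and $\xi_0$ are trivial. We call these characters \emph{non-critical} in the unitary case, and in the linear case when $s+s'\neq\pm1$.

Let $\Phi\in C_c^\infty(\bL(\A))$ have automorphic kernel $k_\Phi$, and let $f\in C_c^\infty(S(\A))$. The problem is to regularize and expand the divergent integrals
\[
\int_{[\bH]}k_\Phi(h_1,h_1;h_2,h_3)\,\xi(h)\,dh,\qquad
\int_{[H]}\sum_{\gamma\in S(F)}f(y^{-1}\gamma y)\,\xi_0(y)\,dy .
\]

Zydor's solution follows Arthur \cite{A1,A2,A3}. On the spectral side it applies up to three truncation operators at once, analyses the result through the Bruhat decomposition, and studies the truncation parameter by descent to Levi subgroups. On the geometric side it uses the Cayley transform to reduce to two earlier papers on Lie algebras \cite{Z1,Z2}. Beuzart-Plessis, Chaudouard and Zydor \cite[\S3]{BPCZ} and Beuzart-Plessis and Chaudouard \cite[\S3]{BPC} reworked the spectral side and extended it to Schwartz functions. Related trace formulae are constructed in \cite{BLX,CL}. These later treatments also rely on truncation operators or on Arthur's partition of the adelic quotient.

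\subsection{Our results}

Choose a complete flag $(V_j)$ of $V$ in the linear case, and a maximal flag $(V_j)$ of isotropic subspaces of $V_E$ in the unitary case. Let $\mathcal F$ be the set of flags of $W_E$ made of subspaces $V_{j,E}$ and $V_{j,E}\oplus Ee_0$, respectively of pairs $V_j,V_j^\perp$. Their stabilizers are Zydor's relatively standard parabolic subgroups. We write $P_L$ for the stabilizer of $P$ in a group $L$. The symbols $\hat\tau_P$, $\HC_P$, $T_P$ are Arthur's for $P_{\tG}$, respectively $P_U$, and $|P|$ is the corank of that parabolic subgroup. We make them explicit in \S\ref{ss:kernel}.

For a cuspidal datum $\chi$ of $\bL$, let $k_{P,\chi}$ be the $\chi$-part of the kernel attached to $\Phi$ and $P_\bL$ (see \S\ref{ss:regular}). Zydor's truncated kernel is
\begin{equation}\label{eq:kT}
k^T_{\Phi,\chi}(h)=\sum_{P\in\mathcal F}(-1)^{|P|}\sum_{\delta\in P_\bH(F)\bsl\bH(F)}
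\hat\tau_P(\HC_P(\delta_2h_2)-T_P)\,k_{P,\chi}(\delta_1h_1,\delta_1h_1;\delta_2h_2,\delta_3h_3).
\end{equation}
An \emph{exponential polynomial} is a finite sum $\sum_\lambda e^{\lambda(T)}p_\lambda(T)$, with distinct complex linear forms $\lambda$ and polynomials $p_\lambda$. Its \emph{purely polynomial part} is $p_0$.

\begin{theo}[Spectral side]\label{thm:spec}
Let $\Phi\in C_c^\infty(\bL(\A))$.
\begin{enumerate}
\item For every $T$ and all $\sigma,\sigma'\in\R$,
\[
\sum_\chi\int_{[\bH]}|k^T_{\Phi,\chi}(h)|\,|\det h_1|^\sigma|\det h_2|^{\sigma'}\,dh<\infty .
\]
\item The integral $J^T_\chi(\Phi)=\int_{[\bH]}k^T_{\Phi,\chi}(h)\xi(h)\,dh$ is an exponential polynomial in $T$. If $\xi$ is non-critical, its purely polynomial part is a constant $J_\chi(\Phi)$, and $\sum_\chi|J_\chi(\Phi)|<\infty$.
\item The distribution $J_\chi$ depends on no auxiliary choice other than the Haar measures. For $g\in\bH(\A)$ and $\Phi^g(x,\tilde x)=\Phi(g_1xg_2^{-1},g_1\tilde xg_3^{-1})$ we have $J_\chi(\Phi^g)=\xi(g)J_\chi(\Phi)$.
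\end{enumerate}
\end{theo}

Here is the idea of the proof. A term of \eqref{eq:kT} is given by three flags, and so has three Harder--Narasimhan polygons. If the polygons are far apart, the term is negligible. If they are large and close together, they share a high and sharp corner. Adding or deleting the subspace at that corner changes the sign of the term and hardly changes its value. It does not change the polygons at all, so it is an involution, and convergence follows.

For the other assertions we move one wall of the truncation at a time. The resulting difference is homogeneous under a one-parameter subgroup. This gives a differential equation in $T$, which replaces the descent to Levi subgroups.

The polygons are those of Stuhler and Grayson \cite{St,Gr}, and their relation with Arthur's truncation is well known \cite{La,Ch}. The comparison of neighbouring kernels through approximation by constant terms comes from \cite{BPCZ,BLX}, the closest earlier works. Decay of the kernels away from the diagonal is obtained in another way in \cite{BPCZ}. The exponents of \S\ref{ss:T} are Zydor's, as is the principle that their non-vanishing forces equivariance; see also \cite{Sa}. As far as we know, the involution and the differential equations have not been used for this purpose.

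We turn to the geometric side. For $g\in\tG_E$ put
\[
\inv(g)=\big((\mathrm{Tr}\wedge^ig)_{1\le i\le m},\ (e_0^*(g^ie_0))_{1\le i\le n}\big),
\]
where $e_0^*$ is the coordinate along $e_0$. This map is invariant under conjugation by $G_E$. Let $\ol\in E^{2n+1}$ and $P\in\mathcal F$, and let $MN$ be the semi-standard Levi decomposition of $P_{\tG}$, respectively $P_{\tU}$. Define $k_{f,P,\ol}(y)$ in the two cases as
\[
\sum_{\substack{\delta\in M(E)/M(F)\\ \inv(\delta\bar\delta^{-1})=\ol}}\int_{N(\A_E)/N(\A)}f(y^{-1}\delta u\bar u^{-1}\bar\delta^{-1}y)\,du,
\qquad
\sum_{\substack{\gamma\in M(F)\\ \inv(\gamma)=\ol}}\int_{N(\A)}f(y^{-1}\gamma uy)\,du,
\]
and set
\begin{equation}\label{eq:kTgeo}
k^T_{f,\ol}(y)=\sum_{P\in\mathcal F}(-1)^{|P|}\sum_{\delta\in P_H(F)\bsl H(F)}\hat\tau_P(\HC_P(\delta y)-T_P)\,k_{f,P,\ol}(\delta y).
\end{equation}

\begin{theo}[Geometric side]\label{thm:geo}
Let $f\in C_c^\infty(S(\A))$.
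\begin{enumerate}
\item For every $T$ and every $\sigma\in\R$, we have $\sum_\ol\int_{[H]}|k^T_{f,\ol}(y)|\,|\det y|^\sigma dy<\infty$.
\item The integral $J^T_\ol(f)=\int_{[H]}k^T_{f,\ol}(y)\xi_0(y)\,dy$ is an exponential polynomial in $T$. If $\xi_0$ is non-critical, its purely polynomial part is a constant $J_\ol(f)$.
\item The distribution $J_\ol$ depends on no auxiliary choice other than the Haar measures. For $g\in H(\A)$ and $f^g(x)=f(gxg^{-1})$ we have $J_\ol(f^g)=\xi_0(g)J_\ol(f)$.
\end{enumerate}
\end{theo}

This theorem needs no further estimate. We isolate a class $\ol$ by multiplying $f$ by a cut-off function, a known device (compare \cite[\S5]{Z} and \cite{BLX}), and then apply Theorem \ref{thm:spec}.

To state the main result, fix an idele class character $\mu$ of $E$ that restricts to $\eta^n$ on $\A^\times$. Define $f_\Phi\in C_c^\infty(S(\A))$ in the two cases by
\[
f_\Phi(g\bar g^{-1})=\int_{G_E(\A)}\int_{\tG(\A)}\Phi(x,xgz)\,|\det x|^{-s}\mu(\det gz)\,dz\,dx,
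\qquad
f_\Phi(g)=\int_{U(\A)}\Phi(x,xg)\,dx .
\]

\begin{theo}[The relative trace formulae]\label{thm:rtf}
For every $\Phi\in C_c^\infty(\bL(\A))$ and every $T$ we have $\sum_\chi J_\chi^T(\Phi)=\sum_\ol J^T_\ol(f_\Phi)$. If $\xi$ is non-critical, then
\[
\sum_\chi J_\chi(\Phi)=\sum_\ol J_\ol(f_\Phi).
\]
\end{theo}

These are the three main theorems of \cite{Z}, in the two-parameter form proved in the body of that paper, and with no regularity condition on $T$. Our $|\det|$ is normalized as in \cite[\S3.1]{Z}. The preprint version of \cite{Z} prints $f_\Phi$ without the factor $|\det x|^{-s}\mu(\det gz)$, and with $gx$ for $xg$ in the unitary case. We have corrected this so that both sides have the same equivariance. We do not treat the Schwartz functions or the asymptotic formulae of \cite{BPCZ,BPC}.

No result of \cite{Z,Z1,Z2,BPCZ,BPC} is used below. The external inputs are reduction theory, two basic properties of lattices, and standard facts on the decomposition of $L^2$ by cuspidal data. They are stated in Section \ref{s:prol}.

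\section{Prolegomena}\label{s:prol}

\subsection{Flags}

Let $L$ be one of the six groups, regarded as an $F$-subgroup of $\tG_E$. A \emph{subspace} is an $E$-subspace of $W_E$. A \emph{flag} is a chain $P$ of subspaces containing $0$ and $W_E$, and $\dim P\subset\{0,\dots,m\}$ is the set of their dimensions. A subspace $Z$ is \emph{compatible} with $P$ if $P\cup\{Z\}$ is a flag.

An \emph{$L$-flag} is the weight filtration of an $F$-cocharacter of $L$. Explicitly:
\begin{itemize}
\item every flag is a $\tG_E$-flag, a $\tG$-flag is a flag defined over $F$, and a $\tU$-flag is a flag stable under $Z\mapsto Z^\perp$;
\item for $G_E$, $G$, $U$ one requires in addition that each member contain $e_0$ or lie in $V_E$.
\end{itemize}
The stabilizer $P_L$ of an $L$-flag is a parabolic subgroup. Its unipotent radical $N_{P,L}$ acts trivially on the successive quotients of $P$. Put $\Gamma_{P,L}=P_L(F)N_{P,L}(\A)$, a unimodular group. We give $[N]$ volume $1$ for every unipotent group $N$, which fixes a Haar measure on $\Gamma_{P,L}$.

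Fix a basis $\mathcal B_L$ of $W_E$ as follows. For the four linear groups take $e_0$ and a basis of $V$. For $U$ take $e_0$ and a Witt basis of $V_E$. For $\tU$ take a Witt basis of $W_E$. Let $A_L$ be the maximal $F$-split torus of $L$ that is diagonal in $\mathcal B_L$. Let $A_L^\infty\subset A_L(F_\infty)$ consist of the elements whose eigenvalues lie in $\R_{>0}$, embedded diagonally in $F_\infty^\times$.

An $L$-flag is \emph{diagonal} if it comes from a cocharacter of $A_L$. The diagonal flags are finite in number and meet every $L(F)$-orbit of $L$-flags.

\subsection{Degrees and polygons}

A basis of $W_E$ gives the usual height $\|\cdot\|$ on the adelic points of $\wedge^iW_E$, with sup norms at the finite places and Euclidean norms at the infinite ones. We fix a basis and normalize the height by $\|tz\|=|t|\,\|z\|$. For $x\in\tG_E(\A)$ and a subspace $Z$ with basis $z_1,\dots,z_i$, put
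\[
\deg_xZ=-\log\|x^{-1}(z_1\wedge\dots\wedge z_i)\| .
\]
Thus $\deg_x0=0$ and $\deg_xW_E=\log|\det x|$. Changing the basis of $W_E$ changes all degrees by $O(1)$. We use three properties.
\begin{itemize}
\item[(D1)] We have $\deg_{\gamma x}\gamma Z=\deg_xZ$ for rational $\gamma$, and $\deg_{xc}Z=\deg_xZ+O(1)$ for $c$ in a compact set. If $b\in\tG_E(\A)$ stabilizes $Z$, then $\deg_{bx}Z=\deg_xZ+\log|\det(b|_Z)|$.
\item[(D2)] For given $x$ and $C$, only finitely many $Z$ satisfy $\deg_xZ\ge-C$.
\item[(D3)] $\deg_xY+\deg_xZ\le\deg_x(Y\cap Z)+\deg_x(Y+Z)$.
\end{itemize}
The first is immediate. The other two are classical facts on the covolumes of sublattices of the $\mathcal O_E$-lattice defined by $x$; see \cite{St} and \cite[\S1]{Gr}.

The \emph{polygon} of a flag $P$ at $x$ is the following function $p=p_{P,x}$ on $\{0,\dots,m\}$. If $Z^-\subset Z^+$ are consecutive members of $P$, then on $[\dim Z^-,\dim Z^+]$ it is the least concave function such that $p(\dim Y)\ge\deg_xY$ whenever $Z^-\subset Y\subset Z^+$. In particular $p(\dim Z)=\deg_xZ$ for $Z\in P$. For any function $p$ on $\{0,\dots,m\}$ write
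\[
\|p\|=\max|p|,\qquad p^0(i)=p(i)-\tfrac im\,p(m),\qquad \Delta p(i)=2p(i)-p(i-1)-p(i+1)\quad(0<i<m).
\]
A polygon satisfies $\Delta p(i)\ge0$ for $i\notin\dim P$.

\begin{lem}\label{lem:HN}
Let $p=p_{P,x}$ and suppose $\Delta p(i)>0$.
\begin{enumerate}
\item If $i\notin\dim P$, there is a subspace $Z$ of dimension $i$ and degree $p(i)$ compatible with $P$. Every other compatible subspace of dimension $i$ has degree at most $p(i)-\Delta p(i)$. The flag $P\cup\{Z\}$ has polygon $p$.
\item If $P$ has a member $Z$ of dimension $i$, the flag $P\smallsetminus\{Z\}$ has polygon $p$.
\end{enumerate}
\end{lem}

\begin{proof}
In the first case $Z$ exists by (D2), because a least concave majorant is attained at its corners. In both cases let $Z^-\subsetneq Z\subsetneq Z^+$ be the nearest members of $P$. Then $p$ is concave on $[\dim Z^-,\dim Z^+]$.

Let $Y$ have dimension $j$, lie between $Z^-$ and $Z^+$, and not be comparable with $Z$. The subspaces $Y\cap Z$ and $Y+Z$ are compatible with $P$. Their dimensions are $\min(i,j)-l$ and $\max(i,j)+l$ for some $l\ge1$. By (D3) and concavity,
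\[
\deg_xY\le p(\min(i,j)-l)+p(\max(i,j)+l)-p(i)\le p(j)-\Delta p(i).
\]
So every such $Y$ lies strictly below $p$. Discarding these subspaces (first case) or admitting them (second case) therefore leaves the polygon unchanged.
\end{proof}

\subsection{Reduction theory}

Reduction theory for the Levi factors \cite{Go}, together with the Iwasawa decomposition, gives a compact set $\mathcal C\subset L(\A)$ such that
\[
L(\A)=\Gamma_{P,L}\,A_L^\infty\,\mathcal C\qquad\text{for every diagonal $L$-flag $P$.}
\]
Call a pair $(P,x)$ \emph{reduced} if $P$ is diagonal and $x=uac$ with $u\in N_{P,L}(\A)$, $a\in A_L^\infty$, $c\in\mathcal C$. Any pair consisting of an $L$-flag $P$ and a point $x\in L(\A)$ has a reduced translate $(\gamma P,\gamma x)$ with $\gamma\in L(F)$, and the translate has the same polygon.

For a reduced pair, number $\mathcal B_L$ as $w_1,\dots,w_m$. Put $Z_i=\langle w_1,\dots,w_i\rangle$, and $\lambda_j=\log|a_j|$ where $aw_j=a_jw_j$. We choose the numbering so that the members of $P$ are among the $Z_i$, and $\lambda_i\ge\lambda_{i+1}$ for $i\notin\dim P$.

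\begin{lem}\label{lem:red}
For a reduced pair with polygon $p$,
\begin{equation}\label{eq:red}
p(i)=\lambda_1+\dots+\lambda_i+O(1)=\deg_xZ_i+O(1).
\end{equation}
Consequently, for all $L$-flags $P$ and all $x\in L(\A)$:
\begin{enumerate}
\item if $L$ is unitary, then $p(m)=0$ and $p(m-i)=p(i)+O(1)$;
\item if $L$ fixes $e_0$, then $\|p\|\le3m\|p^0\|+O(1)$;
\item for $B$ large, $\int_{[L]}\sum_Pe^{-B\|p_{P,x}\|}\,dx<\infty$, the sum being over all $L$-flags.
\end{enumerate}
\end{lem}

\begin{proof}
By (D1), $\deg_x=\deg_a+O(1)$ on subspaces compatible with $P$. At the cost of another $O(1)$ we compute $\deg_a$ in the basis $\mathcal B_L$. Then $\deg_aZ_i=\lambda_1+\dots+\lambda_i$.

Let $Y$ have dimension $i$ and lie between consecutive members $Z_b\subset Z_{b'}$ of $P$. A non-zero Pl\"ucker coordinate of $Y$ has an index set $I$ with $\{1,\dots,b\}\subset I\subset\{1,\dots,b'\}$. Bounding the height below by this coordinate and using the product formula, we get
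\[
\deg_aY\le\sum_{j\in I}\lambda_j\le\lambda_1+\dots+\lambda_i .
\]
The right side is concave on $[b,b']$. This proves \eqref{eq:red}.

If $L$ is unitary, then $|\det x|=1$, and $a$ has inverse eigenvalues on dual quotients of $P$. Hence $\lambda_{m+1-j}=-\lambda_j$, which gives (1).

If $L$ fixes $e_0$, then some $\lambda_j$ is zero. So $p(m)/m=p^0(j-1)-p^0(j)+O(1)$, which gives (2).

The integral in (3) unfolds to finitely many integrals over $P_L(F)\bsl L(\A)$ with $P$ diagonal. By \eqref{eq:red}, the part where $\|p\|\le R$ is covered by the elements $uac$ with $u$ and $c$ in fixed compact sets and $\max|\lambda_j|\le2R+O(1)$. Its volume is at most $e^{O(1+R)}$, which gives (3).
\end{proof}

\subsection{Regular representations}\label{ss:regular}

An \emph{$\bL$-flag} is a pair of flags, one for each factor of $\bL$. The notions above apply factor by factor. We regard the polygon of an $\bL$-flag $Q$ as a single function on two disjoint copies of $\{0,\dots,m\}$, and $\dim Q$ as a subset of that disjoint union. We omit the subscript $\bL$ from $N_Q$ and $\Gamma_Q$.

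Right convolution by $\Phi$ on $L^2(\Gamma_Q\bsl\bL(\A))$ is an operator $\mathsf R(\Phi)$ with kernel
\[
k_Q(x,y)=\int_{\Gamma_Q}\Phi(x^{-1}\gamma y)\,d\gamma .
\]
We need the following facts \cite[I.3.4, II.1, II.2]{MW}. The space $L^2(\Gamma_Q\bsl\bL(\A))$ is the orthogonal sum of invariant subspaces $L^2_\chi$. The subspace $L^2_\chi$ is the closed span of the pseudo-Eisenstein series
\[
x\mapsto\sum_{\gamma\in Q_1(F)\bsl Q_\bL(F)}\beta(\HC_{Q_1}(\gamma x))\,\varphi(\gamma x).
\]
Here $Q_1\subset Q_\bL$ is a parabolic subgroup, $\HC_{Q_1}:\bL(\A)\to\mathfrak a_{Q_1}$ is its Harish-Chandra map, $\beta\in C_c^\infty(\mathfrak a_{Q_1})$, and $\varphi$ is a cusp form for $Q_1$ of class $\chi$. These series decrease rapidly, and a continuous function of moderate growth that is orthogonal to all of them is zero.

Let $\Pi_\chi$ be the projection onto $L^2_\chi$ and let $k_{Q,\chi}$ be the kernel of $\mathsf R(\Phi)\Pi_\chi$. Thus $k_{Q,\chi}(\cdot,y)=\Pi_\chi k_Q(\cdot,y)$. For $\bL$-flags $P,Q$ with $\dim P=\dim Q$, define a vector indexed by the cuspidal data:
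\[
\kappa(P,x;Q,y)=\begin{cases}\big(k_{Q,\chi}(\gamma x,y)\big)_\chi&\text{if $\gamma P=Q$ for some $\gamma\in\bL(F)$,}\\ 0&\text{if there is no such $\gamma$.}\end{cases}
\]
We write $\|\cdot\|_1$ for its $\ell^1$-norm. It is unchanged when either of the pairs $(P,x)$, $(Q,y)$ is translated by $\bL(F)$. Exchanging the two pairs amounts to taking complex conjugates and replacing $\Phi(g)$ by $\overline{\Phi(g^{-1})}$.

The next lemma collects standard properties of kernels on a reductive group, which go back to Arthur (see \cite[\S4]{A1} and \cite[\S2]{A2}). We recall their proofs. Here $\|x\|$ is the usual height on $\bL(\A)$ \cite[I.2.2]{MW}, and $\omega_{Q,L}$ is the modulus of the adjoint action of $Q_L(\A)$ on $N_{Q,L}(\A)$.

\begin{lem}
The kernels $k_{Q,\chi}$ are smooth, their sum is $k_Q$, and the following hold.
\begin{itemize}
\item[\rm(K1)] There is $B_0$ such that $\sum_\chi|X_yk_{Q,\chi}(x,y)|\ll_{\Phi,X}\|x\|^{B_0}\|y\|^{B_0}$ for all diagonal $Q$ and all left invariant differential operators $X$.
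\item[\rm(K2)] There is $C_1=C_1(\Phi)$ such that $\kappa(P,x;Q,y)\ne0$ implies $|p_{P,x}(i)-p_{Q,y}(i)|\le C_1$ for all $i\in\dim Q$.
\item[\rm(K3)] If the $\bL$-flag $Q'$ refines $Q$, then
\[
\int_{[N_{Q'}]}\kappa(P,x;Q,uy)\,du=\sum_{P'}\kappa(P',x;Q',y),
\]
where $P'$ runs over the $\bL$-flags that refine $P$ and satisfy $\dim P'=\dim Q'$.
\item[\rm(K4)] If $a$ lies in the split component $A_M^\infty$ of the centre of a Levi factor $M$ of $Q_\bL$, then $k_{Q,\chi}(ax,ay)=\omega_{Q,\bL}(a)\,k_{Q,\chi}(x,y)$.
\end{itemize}
\end{lem}

\begin{proof}
We may take $P=Q$ diagonal. By \cite{DM}, $\Phi$ is a finite sum of convolutions of two test functions. For one such convolution, whose factors have kernels $k'$ and $k''$, we have
\[
k_{Q,\chi}(x,y)=\big\langle\Pi_\chi k''(\cdot,y),\ \Pi_\chi\overline{k'(x,\cdot)}\big\rangle .
\]
This gives the first two assertions, and $\sum_\chi|k_{Q,\chi}(x,y)|\le\|k'(x,\cdot)\|_{L^2}\|k''(\cdot,y)\|_{L^2}$. The squares of these norms are diagonal values of kernels $k_Q$. They are bounded by a power of the height that does not depend on the test function \cite[I.2.4]{MW}. Applying $X_y$ only changes $\Phi$, so (K1) follows.

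The function $k_Q(\cdot,y)$ is supported where $\HC_{Q_\bL}(x)-\HC_{Q_\bL}(y)$ lies in a fixed compact set. Multiplication by a smooth function of $\HC_{Q_\bL}$ preserves the pseudo-Eisenstein series of each class. If that function is bounded, the multiplication therefore commutes with $\Pi_\chi$. So $k_{Q,\chi}$ satisfies the same support condition, and (D1) gives (K2).

For (K3), the right side is $\sum_\gamma k_{Q',\chi}(\gamma x,y)$, with $\gamma$ in $Q'_\bL(F)\bsl Q_\bL(F)$. Fix $x$. By (K2) and (D2), only finitely many $\gamma$ contribute while $\HC_{Q'_\bL}(y)$ stays bounded. Hence both sides have moderate growth in $y$ after multiplication by a smooth compactly supported function of $\HC_{Q'_\bL}(y)$. It therefore suffices to integrate them against a pseudo-Eisenstein series $\phi$ on $\Gamma_{Q'}\bsl\bL(\A)$. Put $\mathsf E\phi=\sum_\gamma\phi(\gamma\,\cdot)$. The two integrals are $\mathsf R(\Phi)\Pi_\chi\mathsf E\phi(x)$ and $\mathsf E\,\mathsf R(\Phi)\Pi_\chi\phi(x)$. They agree, because $\mathsf E\phi$ is a pseudo-Eisenstein series of the same class as $\phi$.

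Finally, (K4) holds for $k_Q$ by a change of variables. Left translation by $a$ preserves each $L^2_\chi$, so it holds for $k_{Q,\chi}$.
\end{proof}

\section{Flips}

\subsection{The flip at a corner}

\begin{lem}\label{lem:corner}
Let $\phi:\{0,\dots,m\}\to\R$ have maximum $M>0$, and suppose $\phi(0),\phi(m)<M/2$. Then there is $0<i<m$ with $\phi(i)\ge M/2$ and $\Delta\phi(i)\ge M/m^2$.
\end{lem}

\begin{proof}
Let $i$ maximize $\psi(i)=\phi(i)+Mi^2/(2m^2)$. Then $\phi(i)\ge M/2$, so $0<i<m$. Moreover $0\le\Delta\psi(i)=\Delta\phi(i)-M/m^2$.
\end{proof}

Let $P$ be an $L$-flag, $x\in L(\A)$ and $p=p_{P,x}$, and suppose $\Delta p(i)>0$. The \emph{flip} $P^{[i]}$ of $P$ at $i$, relative to $x$, is obtained by adding the subspace $Z$ of Lemma \ref{lem:HN} if $i\notin\dim P$, and by deleting it if $i\in\dim P$. When $L$ is unitary we add or delete $Z^\perp$ as well.

\begin{lem}\label{lem:flip}
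There is a constant $C_0>0$ with the following property. If $\Delta p(i)\ge C_0$, then $P^{[i]}$ is an $L$-flag with polygon $p$, and $(P^{[i]})^{[i]}=P$. If moreover $(P,x)$ is reduced and $i\notin\dim P$, then $Z=Z_i$, and $Z^\perp=Z_{m-i}$ when $L$ is unitary.
\end{lem}

\begin{proof}
We may assume that $(P,x)$ is reduced. If $L$ is unitary, then $\Delta p(m-i)=\Delta p(i)+O(1)$ is large too.

Suppose $i\notin\dim P$. By \eqref{eq:red} and Lemma \ref{lem:HN}(1), for $C_0$ large we have $\lambda_i>\lambda_{i+1}$ and $Z=Z_i$. If $L$ is unitary, the subspace at $m-i$ is likewise $Z_{m-i}$. It equals $Z_i^\perp$, because the form pairs the eigenvalue $a_j$ with $a_j^{-1}$ on dual quotients of $P$, and $\lambda_i>\lambda_{i+1}$. The added subspaces are spanned by vectors of $\mathcal B_L$, so the explicit description of $L$-flags shows that $P^{[i]}$ is one. For a deletion this is obvious.

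The remaining assertions follow from Lemma \ref{lem:HN}, applied at $i$ and, if $L$ is unitary and $2i\ne m$, at $m-i$.
\end{proof}

From now on we say that the flip at $i$ is \emph{defined} when $\Delta p(i)\ge C_0$. For an $\bL$-flag, the index $i$ belongs to one of the two copies of $\{0,\dots,m\}$, and the flip acts on the corresponding factor.

\subsection{Two estimates}

\begin{prop}\label{prop:est}
Let $\varepsilon,B>0$. Let $P,Q$ be $\bL$-flags with $\dim P=\dim Q$, and let $x,y\in\bL(\A)$. Put $p=p_{P,x}$, $q=p_{Q,y}$ and $R=\max(\|p\|,\|q\|)$.
\begin{enumerate}
\item If $\|p-q\|\ge\varepsilon R$, then $\|\kappa(P,x;Q,y)\|_1\ll e^{-BR}$.
\item If $\|p-q\|\le\varepsilon R$ and $\Delta p(i),\Delta q(i)\ge\max(2\varepsilon R,C_0)$, then
\[
\|\kappa(P,x;Q,y)-\kappa(P^{[i]},x;Q^{[i]},y)\|_1\ll e^{-BR}.
\]
\end{enumerate}
The implied constants depend only on $\Phi$, $\varepsilon$ and $B$.
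\end{prop}

\begin{proof}
In (2) we may assume $i\notin\dim Q$, since flips are involutive and preserve polygons. If $P$ and $Q$ are not conjugate, all the terms then vanish. Otherwise we translate both pairs so that they are reduced and $P=Q$. The factors in $N_Q(\A)$ affect neither the kernels nor the degrees of compatible subspaces, so we drop them. Thus $x\in A_\bL^\infty\mathcal C$ and $y=ac$. By \eqref{eq:red}, both have height at most $e^{O(1+R)}$. In view of (K1), we may assume that $R$ is large.

\emph{Approximation by the constant term.} Suppose $i\notin\dim Q$ and $\Delta q(i)\ge\varepsilon R/m^2$. We claim that
\begin{equation}\label{eq:approx}
\Big\|\kappa(P,x;Q,y)-\sum_{P'}\kappa(P',x;Q^{[i]},y)\Big\|_1\ll e^{-BR},
\end{equation}
with $P'$ as in (K3). This is a form of a classical estimate \cite[I.2.10]{MW}, which we prove directly.

Let $N'$ be the intersection of $N_{Q^{[i]}}$ with the Levi factor of $Q_\bL$ that contains $A_\bL$. For $u\in[N']$ let $\psi(u)$ be the vector $\kappa(P,x;Q,uac)$, restricted to an arbitrary finite set of $\chi$. By (K3) we must bound $\psi(1)-\int\psi$, uniformly in that finite set.

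The function $\psi$ is right invariant under a compact open subgroup of $N'(\A_f)$ that does not depend on $x$ or $y$. By strong approximation it is a function on a fixed compact connected nilmanifold. Let $(X_j)$ be a basis of $\mathrm{Lie}\,N'(F_\infty)$ made of weight vectors of $A_\bL$. The mean value inequality gives $\sup\|\psi-\int\psi\|_1\ll\max_j\sup\|X_j\psi\|_1$. Each $X_j\psi$ has mean zero, so we can iterate:
\[
\sup\Big\|\psi-\int\psi\Big\|_1\ll_l\max_{j_1,\dots,j_l}\sup\|X_{j_1}\cdots X_{j_l}\psi\|_1\qquad\text{for every }l\ge1.
\]
By Lemma \ref{lem:flip}, a weight of $a$ on $\mathrm{Lie}\,N'$ is a quotient $a_b/a_{b'}$, where $b<b'$ belong to the same step of $Q$ and are separated by $i$ (or by $m-i$, in the unitary case). Hence $\lambda_b-\lambda_{b'}\ge\lambda_i-\lambda_{i+1}=\Delta q(i)+O(1)$. So $\mathrm{Ad}(a^{-1})$ multiplies each $X_j$ by a scalar $\ll e^{-\Delta q(i)/[F:\mathbb Q]}$. Move the derivatives to the right of $ac$, keep $u$ in a compact set, and apply (K1). This bounds the right side by a constant times
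\[
e^{-l\,\Delta q(i)/[F:\mathbb Q]}\,e^{O(1+R)},
\]
where the second exponent does not depend on $l$. Taking $l$ large proves \eqref{eq:approx}.

A flag $P'$ in \eqref{eq:approx} is determined by its member $Z'$ at the index $i$, which is compatible with $P$. By (K2), its term vanishes unless
\begin{equation}\label{eq:supp}
\deg_xZ'\ge q(i)-C_1 .
\end{equation}

\emph{Proof of} (1). By symmetry we may assume $M=\max(q-p)\ge\varepsilon R$. We may also assume $\kappa(P,x;Q,y)\ne0$, so that $|q-p|\le C_1<M/2$ on $\dim Q$. Lemma \ref{lem:corner} gives $i$ with $q(i)-p(i)\ge M/2$ and $\Delta q(i)\ge\Delta p(i)+M/m^2$. Then $i\notin\dim Q$, so $\Delta p(i)\ge0$ and \eqref{eq:approx} applies. Every $Z'$ satisfies $\deg_xZ'\le p(i)\le q(i)-M/2$. By \eqref{eq:supp} the sum over $P'$ is zero.

\emph{Proof of} (2). If $P'\ne P^{[i]}$, Lemma \ref{lem:HN}(1) gives $\deg_xZ'\le p(i)-2\varepsilon R\le q(i)-\varepsilon R$. By \eqref{eq:supp}, only the term $P'=P^{[i]}$ survives in \eqref{eq:approx}.
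\end{proof}

\section{The spectral side of the trace formulae}

\subsection{The truncated kernel}\label{ss:kernel}

A \emph{vertex} is a subspace $Z\ne0,W_E$ that belongs to an $H$-flag and, in the unitary case, is isotropic. The vertices have dimensions $1,\dots,r$, where $r$ is $n$ in the linear case and the Witt index of $V_E$ in the unitary case. An $H$-flag $P$ is determined by its vertices, and $|P|$ is their number. The set $\mathcal F$ is a system of representatives for the $H(F)$-orbits of $H$-flags.

Put $\deg^0_yZ=\deg_yZ-\frac{\dim Z}m\deg_yW_E$. A \emph{gauge} is a family $d=(d_Z)$ of continuous real functions on $H(\A)$, indexed by the vertices, such that:
\begin{itemize}
\item $d_{\gamma Z}(\gamma y)=d_Z(y)$ for $\gamma\in H(F)$;
\item $d_Z(y)-\deg_y^0Z$ is left invariant under the stabilizer of $Z$ in $H(\A)$.
\end{itemize}
These stabilizers are cocompact and there are finitely many orbits of vertices. Hence $d_Z(y)=\deg^0_yZ+O(1)$, uniformly in $Z$ and $y$. For $t\in\R^r$, let $\theta_Z$ be the characteristic function of the set $\{y:d_Z(y)>t_{\dim Z}\}$.

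Zydor's truncation is of this kind. For $P\in\mathcal F$, the weights that define $\hat\tau_P$ are, up to positive scalars, the forms $\varpi_Z$ attached to the vertices $Z$ of $P$ by
\[
\varpi_Z(\HC_P(b))=\log|\det(b|_Z)|-\tfrac{\dim Z}m\log|\det b|\qquad(b\text{ stabilizing }P).
\]
The function $\varpi_Z\circ\HC_P$ depends only on $Z$, and $d_{\delta^{-1}Z}(y)=\varpi_Z(\HC_P(\delta y))$ defines a gauge. The number $t_{\dim Z}=\varpi_Z(T_P)$ depends only on $T$ and $\dim Z$, and $T\mapsto t$ is a linear surjection onto $\R^r$. With these choices, $\hat\tau_P(\HC_P(\delta y)-T_P)$ is the product of the $\theta_Y(y)$ over the vertices $Y$ of $\delta^{-1}P$.

A \emph{triple} is a family $\bP=(P_1,P_2,P_3)$ of flags with the same set of dimensions, where $P_\nu$ is a flag for the $\nu$-th factor of $\bH$. In the unitary case $P_3=P_2$. For $h\in\bH(\A)$ put
\begin{gather*}
p_\nu=p_{P_\nu,h_\nu},\qquad R(\bP,h)=\max_\nu\|p_\nu\|,\\
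\kappa(\bP,h)=\kappa\big((P_1,P_1),(h_1,h_1);(P_2,P_3),(h_2,h_3)\big).
\end{gather*}
Write $\bP^{[i]}=(P_1^{[i]},P_2^{[i]},P_3^{[i]})$ when the three flips are defined. This flip changes $|P_2|$ by one.

The vector $\kappa(\bP,h)$ vanishes unless $P_1$ is rationally conjugate to $P_2$ under the first factor of $\bH$. In that case $\bP=\delta^{-1}(P,P,P)$ for a unique $P\in\mathcal F$ and a unique $\delta\in P_\bH(F)\bsl\bH(F)$. So \eqref{eq:kT} is the $\chi$-component of
\begin{equation}\label{eq:kdt}
k^{d,t}(h)=\sum_{\bP\in\Sigma(h)}(-1)^{|P_2|}\kappa(\bP,h),
\end{equation}
where $\Sigma(h)$ is the set of triples with $\theta_Y(h_2)=1$ for every vertex $Y$ of $P_2$. We study \eqref{eq:kdt} for an arbitrary gauge $d$ and an arbitrary $t\in\R^r$.

\subsection{Convergence of the truncated spectral kernel}

\begin{prop}\label{prop:inv}
Let $B,C>0$ and $h\in\bH(\A)$. Let $\Sigma$ be a set of triples such that, for every $\bP\in\Sigma$:
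\begin{itemize}
\item[\rm(a)] $p_2^0\ge-C$;
\item[\rm(b)] $\bP^{[i]}\in\Sigma$ whenever this flip is defined and $p_2^0(i)\ge C$.
\end{itemize}
Then $\kappa(\bP,h)=0$ for all but finitely many $\bP\in\Sigma$, and
\[
\Big\|\sum_{\bP\in\Sigma}(-1)^{|P_2|}\kappa(\bP,h)\Big\|_1\ll_{\Phi,B,C}\ \sum_{\bP\in\Sigma}e^{-BR(\bP,h)} .
\]
\end{prop}

\begin{proof}
By (a) and (D2) there are finitely many $P_2$. By (K2) and (D2), each of them gives a non-zero term for only finitely many $P_1$, and then for only finitely many $P_3$.

Put $\varepsilon=1/(80m^3)$, and let $R_0$ be large in terms of $C$. Write $R=R(\bP,h)$, and let $\Sigma'$ be the set of $\bP\in\Sigma$ with
\[
R\ge R_0,\qquad\|p_1-p_2\|\le\varepsilon R,\qquad\|p_1-p_3\|\le\varepsilon R .
\]
Each term outside $\Sigma'$ is $O(e^{-BR})$. This follows from (K1) and \eqref{eq:red} if $R<R_0$, and from Proposition \ref{prop:est}(1) otherwise.

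Let $\bP\in\Sigma'$. Then $\|p_2\|\ge R/2$, so Lemma \ref{lem:red}(2) gives $\|p_2^0\|\ge R/(8m)>C$. By (a), $\|p_2^0\|$ is the maximum of $p_2^0$. By Lemma \ref{lem:corner} there is an index $i$ with
\[
p_2^0(i)\ge C,\qquad\Delta p_2(i)\ge10\,\varepsilon R .
\]
Take the least such $i$. Since $\|p_\nu-p_2\|\le2\varepsilon R$, we have $\Delta p_\nu(i)\ge2\varepsilon R\ge C_0$ for each $\nu$. So $\bP^{[i]}$ is defined, and it lies in $\Sigma$ by (b).

By Lemma \ref{lem:flip}, $\bP^{[i]}$ has the same three polygons as $\bP$. It therefore lies in $\Sigma'$, with the same $R$ and the same index $i$. Thus $\bP\mapsto\bP^{[i]}$ is an involution of $\Sigma'$, and it reverses the sign $(-1)^{|P_2|}$.

Finally, apply Proposition \ref{prop:est}(2) to the first factor of $\bL$ and then to the second. This gives $\|\kappa(\bP,h)-\kappa(\bP^{[i]},h)\|_1\ll e^{-BR}$. Summing over the pairs completes the proof.
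\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spec}(1)]
The set $\Sigma(h)$ satisfies (a) and (b), with $C$ independent of $h$ and locally bounded in $t$. Indeed, $p_2^0(\dim Y)=d_Y(h_2)+O(1)$ for each vertex $Y$ of $P_2$. So $p_2^0$ is bounded below on $\dim P_2$, and then everywhere by concavity. For the same reason, a vertex $Y$ added by a flip with $p_2^0(i)\ge C$ has $\theta_Y(h_2)=1$. In the unitary case both statements use the symmetry in Lemma \ref{lem:red}(1).

We have $\big|\log|\det h_\nu|\big|=|p_\nu(m)|\le R(\bP,h)$. Moreover Lemma \ref{lem:red}(3), applied to each factor of $\bH$, gives
\begin{equation}\label{eq:maj}
\int_{[\bH]}\sum_\bP e^{-BR(\bP,h)}\,dh<\infty\qquad\text{for $B$ large,}
\end{equation}
the sum being over all triples. The assertion now follows from Proposition \ref{prop:inv}, for every gauge and every $t$.
\end{proof}

\subsection{Behaviour in $T$}\label{ss:T}

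Let $J^d_\chi(t)$ be the $\chi$-component of $\int_{[\bH]}k^{d,t}(h)\xi(h)\,dh$. Define $v_1,\dots,v_r\in\R^r$ by
\[
v_i(j)=\min(i,j)-ij/m\quad\text{(linear case)},\qquad v_i(j)=\min(i,j)\quad\text{(unitary case)}.
\]
The matrix $(v_i(j))$ is positive definite. Indeed, it is the Gram matrix in $L^2([0,m])$ of the linearly independent functions $1_{[0,i]}-i/m$, respectively $1_{[0,i]}$.

The vertices $Z$ of dimension $i$ form two $H(F)$-orbits in the linear case and one in the unitary case. Attach to them the numbers
\[
c_Z=\begin{cases}i\,(1+s+s')&\text{linear case, }Z\subset V_E,\\ (m-i)(1-s-s')&\text{linear case, }e_0\in Z,\\ 2i&\text{unitary case.}\end{cases}
\]
They are all non-zero when $\xi$ is non-critical. Put $\mathcal D_i=\prod_Z(\partial_{v_i}-c_Z)$, where the product is over these orbits and $\partial_{v_i}$ is the derivative in $t$ along $v_i$.

\begin{prop}\label{prop:pde}
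The function $J^d_\chi$ is continuous. If two gauges $d,d'$ agree on the vertices of dimension different from $i$, then $\mathcal D_i(J^d_\chi-J^{d'}_\chi)=0$ as a distribution on $\R^r$.
\end{prop}

\begin{proof}
\emph{Unfolding the difference.} Let $Z$ run over representatives of the orbits of vertices of dimension $i$. Let $Q$ be the $H$-flag whose only vertex is $Z$; we choose $Z$ so that $Q$ is diagonal. Let $\Sigma_Z(h)$ be the set of triples whose three flags contain $Z$, and such that $\theta_Y(h_2)=1$ for the vertices $Y\ne Z$ of $P_2$. With $\theta'_Z$ defined by $d'$, put
\[
\varphi_{Z,t}(h)=(\theta_Z-\theta'_Z)(h_2)\,\xi(h)\sum_{\bP\in\Sigma_Z(h)}(-1)^{|P_2|}\kappa(\bP,h)_\chi .
\]
Only the triples with $i\in\dim P_2$ contribute to $k^{d,t}-k^{d',t}$. Grouping them by their members of dimension $i$, we get
\[
(k^{d,t}-k^{d',t})(h)_\chi\,\xi(h)=\sum_Z\ \sum_{\delta\in Q_\bH(F)\bsl\bH(F)}\varphi_{Z,t}(\delta h).
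\]

If $\theta_Z(h_2)\ne\theta'_Z(h_2)$, then $p_2^0(i)=t_i+O(1)$ on $\Sigma_Z(h)$. In the unitary case the same holds for $p_2^0(m-i)$. For $C$ large, the flips in condition (b) therefore do not touch $Z$, and Proposition \ref{prop:inv} applies to $\Sigma_Z(h)$ as it did to $\Sigma(h)$. So, locally uniformly in $t$,
\begin{equation}\label{eq:phi}
|\varphi_{Z,t}(h)|\ll_B|\theta_Z-\theta'_Z|(h_2)\sum_{\bP:\ Z\in P_1,P_2,P_3}e^{-BR(\bP,h)} .
\end{equation}
By \eqref{eq:maj}, the last sum is integrable over $Q_\bH(F)\bsl\bH(\A)$.

The function $\varphi_{Z,t}$ is also left invariant under $N_{Q,\bH}(\A)$. Indeed, this group lies in the unipotent radicals of all the flags involved, and it stabilizes their members with determinant $1$. Therefore
\[
J^d_\chi(t)-J^{d'}_\chi(t)=\sum_ZD_Z(t),\qquad D_Z(t)=\int_{\Gamma_{Q,\bH}\bsl\bH(\A)}\varphi_{Z,t}(h)\,dh,
\]
and $D_Z$ is measurable and locally bounded.

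\emph{Homogeneity.} For $\lambda\in\R$ define $a\in A_H^\infty$ by the absolute values of its eigenvalues on $\mathcal B_H$:
\begin{itemize}
\item linear case, $Z\subset V_E$: $e^\lambda$ on $Z$, and $1$ on the other basis vectors;
\item linear case, $e_0\in Z$: $1$ on $Z$, and $e^{-\lambda}$ on the other basis vectors;
\item unitary case: $e^\lambda$ on $Z$, $e^{-\lambda}$ on the dual basis vectors, and $1$ on the others.
\end{itemize}
Embed $a$ diagonally in $\bH$ and in $\bL$. In each group it is central in a Levi factor of the stabilizer of $Q$. It stabilizes every vertex $Y$ compatible with $Q$, and (D1) gives
\begin{equation}\label{eq:shift}
d_Y(ay)=d_Y(y)+\lambda\,v_i(\dim Y).
\end{equation}
The same holds for $d'$.

For a triple whose flags contain $Z$, the element $\gamma$ in the definition of $\kappa$ lies in $Q_\bL(F)$. We may take it in the Levi factor, so that it commutes with $a$. Then (K4) gives $\kappa(\bP,ah)=\omega_{Q,\bL}(a)\kappa(\bP,h)$. Together with \eqref{eq:shift} this yields
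\[
\varphi_{Z,t+\lambda v_i}(ah)=\xi(a)\,\omega_{Q,\bL}(a)\,\varphi_{Z,t}(h).
\]
On $\Gamma_{Q,\bH}\bsl\bH(\A)$ we have $\int\varphi(ah)\,dh=\omega_{Q,\bH}(a)\int\varphi(h)\,dh$. Hence
\[
D_Z(t+\lambda v_i)=\xi(a)\,\frac{\omega_{Q,\bL}(a)}{\omega_{Q,\bH}(a)}\,D_Z(t).
\]

We compute the factor. In the linear case $\omega_{Q,G_E}(a)=\omega_{Q,G}(a)^2$, and likewise for $\tG$. So the quotient is $\omega_{Q,\tG}(a)/\omega_{Q,G}(a)$. If $Z\subset V_E$, it equals $e^{i\lambda}$ and $\xi(a)=e^{i(s+s')\lambda}$. If $e_0\in Z$, it equals $e^{(m-i)\lambda}$ and $\xi(a)=e^{-(m-i)(s+s')\lambda}$. In the unitary case the quotient is $\omega_{Q,\tU}(a)/\omega_{Q,U}(a)$. This is the modulus of $a$ on $\mathrm{Hom}_E(Ee_0,Z)$, namely $e^{2i\lambda}$.

In all cases $D_Z(t+\lambda v_i)=e^{c_Z\lambda}D_Z(t)$. So $(\partial_{v_i}-c_Z)D_Z=0$, which proves the differential equation.

\emph{Continuity.} Adding $b\in[-1,1]$ to $t_i$ amounts to subtracting $b$ from $d$ in dimension $i$. By \eqref{eq:phi}, the resulting change in $J^d_\chi$ is bounded by integrals of fixed integrable functions over the sets $\{|d_Z(h_2)-t_i|\le|b|\}$. This bound is locally uniform in the other coordinates of $t$. By \eqref{eq:shift} the level sets of $d_Z$ have measure zero, so the bound tends to $0$ with $b$. Changing one coordinate at a time proves continuity.
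\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spec}(2)]
Apply Proposition \ref{prop:pde} with $d'=d-b$ in dimension $i$, divide by $b$, and let $b$ tend to $0$. We obtain
\begin{equation}\label{eq:system}
\mathcal D_i\,\frac{\partial}{\partial t_i}\,J^d_\chi=0\qquad(1\le i\le r).
\end{equation}
By Lemma \ref{lem:app}, the solutions of \eqref{eq:system} form a finite-dimensional space $\mathcal E$ of exponential polynomials. Their purely polynomial parts are constant when $\xi$ is non-critical. Being continuous, $J^d_\chi$ agrees everywhere with an element of $\mathcal E$.

The space $\mathcal E$ does not depend on $\chi$, and its dual is spanned by evaluations at points. By part (1), the series $\sum_\chi J^d_\chi$ therefore converges absolutely in $\mathcal E$. In particular its purely polynomial part is the absolutely convergent sum of those of the $J^d_\chi$.
\end{proof}

\subsection{Equivariance and independence of choices}\label{ss:equiv}

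\begin{proof}[Proof of Theorem \ref{thm:spec}(3)]
Let $\xi$ be non-critical. If two gauges differ in only one dimension, Proposition \ref{prop:pde} and Lemma \ref{lem:app}(2) show that $J^d_\chi-J^{d'}_\chi$ has purely polynomial part zero. We can pass from any gauge to any other by changing one dimension at a time. So $J_\chi(\Phi)$ does not depend on the gauge. The auxiliary choices in \eqref{eq:kT} enter \eqref{eq:kdt} only through the gauge and the linear map $T\mapsto t$. This proves the first assertion.

Replacing $\Phi$ by $\Phi^g$ replaces $\kappa(\bP,h)$ by $\kappa(\bP,hg^{-1})$. The substitution $h\mapsto hg$ then gives $J^d_\chi(\Phi^g;t)=\xi(g)J^{d'}_\chi(\Phi;t)$, where $d'$ is the gauge $d'_Z(y)=d_Z(yg_2)$. Taking purely polynomial parts proves the second assertion.
\end{proof}

\section{The relative trace formulae of Jacquet--Rallis}

\subsection{The invariants}

Let $P\in\mathcal F$. The Levi factor $M$ in the definition of $k_{f,P,\ol}$ centralizes a cocharacter of $H$ that contracts $N$. Since $\inv$ is invariant under $H$, we have $\inv(\gamma u)=\inv(\gamma)$ for $\gamma$ in $M$ and $u$ in $N$, and likewise over $E$ in the linear case. So $k_{f,P,\ol}$ involves only the values of $f$ on $\inv^{-1}(\ol)$.

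The set $E^{2n+1}$ is discrete and closed in $\A_E^{2n+1}$. This has two consequences. First, $k_{f,P,\ol}=0$ unless $\ol$ lies in the finite set $E^{2n+1}\cap\inv(\mathrm{supp}\,f)$. Put $k_{f,P}=\sum_\ol k_{f,P,\ol}$. Second, there is $\beta_\ol\in C_c^\infty(\A_E^{2n+1})$ that equals $1$ at $\ol$ and $0$ at every other rational point. The function $f_\ol=f\cdot(\beta_\ol\circ\inv)$ lies in $C_c^\infty(S(\A))$ and satisfies
\begin{equation}\label{eq:isolate}
k_{f,P,\ol}=k_{f_\ol,P}\qquad\text{for all }P\in\mathcal F.
\end{equation}

\subsection{Unfolding}

In the formulae below, the variable $h_3$ is not integrated in the unitary case.

\begin{lem}\label{lem:unfold}
The map $\Phi\mapsto f_\Phi$ is onto $C_c^\infty(S(\A))$. For $P\in\mathcal F$ and $h_2=y$ fixed,
\[
\iint k_P(h_1,h_1;y,h_3)\,\xi(h)\,dh_1\,dh_3=k_{f_\Phi,P}(y)\,\xi_0(y).
\]
Here $h_1$ and $h_3$ run over the adelic points of their groups modulo the rational stabilizers of $P$, and the integral converges absolutely.
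\end{lem}

\begin{proof}
Consider the linear case. By Hilbert's Theorem 90, the map $g\mapsto g\bar g^{-1}$ identifies $\tG_E(\A)/\tG(\A)$ with $S(\A)$. So any $f$ can be written $f(g\bar g^{-1})=\int_{\tG(\A)}\beta(gz)\,dz$ with $\beta\in C_c^\infty(\tG_E(\A))$. Choose $\alpha\in C_c^\infty(G_E(\A))$ with $\int\alpha(x)|\det x|^{-s}dx=1$. Then $f=f_\Phi$ for
\[
\Phi(x,xg)=\alpha(x)\,\beta(g)\,\mu(\det g)^{-1}.
\]

The kernel $k_P(h_1,h_1;y,h_3)$ is the integral of $\Phi(h_1^{-1}\gamma_1y,\,h_1^{-1}\gamma h_3)$ over $\gamma_1\in\Gamma_{P,G_E}$ and $\gamma\in\Gamma_{P,\tG_E}$. Replace $\gamma$ by $\gamma_1\gamma$. Then combine $\gamma_1$ with $h_1$, and combine the subgroup $\Gamma_{P,\tG}$ of $\Gamma_{P,\tG_E}$ with $h_3$. The left side becomes
\[
\int_{\Gamma_{P,\tG_E}/\Gamma_{P,\tG}}\int_{G_E(\A)}\int_{\tG(\A)}\Phi(h_1^{-1}y,\,h_1^{-1}\gamma h_3)\,\xi(h)\,dh_3\,dh_1\,d\gamma .
\]
Put $x=h_1^{-1}y$. Since $\mu(\det y^{-1}\gamma)=\eta(\det y)^n$, this equals
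\[
\xi_0(y)\int_{\Gamma_{P,\tG_E}/\Gamma_{P,\tG}}f_\Phi(y^{-1}\gamma\bar\gamma^{-1}y)\,d\gamma=\xi_0(y)\,k_{f_\Phi,P}(y).
\]
The same computation with $|\Phi|$ and $|\xi|$ gives absolute convergence.

In the unitary case take $\Phi(x,xg)=\alpha(x)f(g)$ with $\int\alpha=1$. The unfolding is the same, without $h_3$, and gives $\int_{\Gamma_{P,\tU}}f_\Phi(y^{-1}\gamma y)\,d\gamma$.
\end{proof}

The two integrals over $\gamma$ just obtained involve no auxiliary choice, and they define $k_{f,P}$ for every $H$-flag $P$. For a gauge $d$ and $t\in\R^r$ put
\[
k^{d,t}_f(y)=\sum_P(-1)^{|P|}k_{f,P}(y),
\]
summed over the $H$-flags all of whose vertices $Y$ satisfy $\theta_Y(y)=1$. The sum is finite by (D2). By \eqref{eq:isolate}, the kernel \eqref{eq:kTgeo} is $k^{d,t}_{f_\ol}$ for the gauge of \S\ref{ss:kernel}. Summing Lemma \ref{lem:unfold} over the flags gives
\begin{equation}\label{eq:link}
k^{d,t}_{f_\Phi}(y)\,\xi_0(y)=\iint\sum_\chi k^{d,t}(h)_\chi\,\xi(h)\,dh_1\,dh_3\qquad(h_2=y),
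\end{equation}
where $h_1$ and $h_3$ now run over the automorphic quotients.

\subsection{The geometric side of the trace formulae}

\begin{proof}[Proof of Theorem \ref{thm:geo}]
Only finitely many $\ol$ contribute, so fix one. By Lemma \ref{lem:unfold} we can write $f_\ol=f_\Phi$. Part (1) follows from \eqref{eq:link} and Theorem \ref{thm:spec}(1). Fubini's theorem then gives, for every gauge,
\begin{equation}\label{eq:total}
\int_{[H]}k^{d,t}_{f_\Phi}(y)\,\xi_0(y)\,dy=\sum_\chi J^d_\chi(\Phi;t).
\end{equation}
By \S\ref{ss:T} the right side lies in $\mathcal E$, which proves (2).

In the non-critical case, \S\ref{ss:equiv} shows that its purely polynomial part does not depend on the gauge. We also have $(f^g)_\ol=(f_\ol)^g$ and $k_{f^g,P}(y)=k_{f,P}(yg^{-1})$. The substitution $y\mapsto yg$ now proves (3), as in \S\ref{ss:equiv}.
\end{proof}

\subsection{The relative trace formula}

\begin{proof}[Proof of Theorem \ref{thm:rtf}]
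Identity \eqref{eq:total} holds for every $\Phi$. For the gauge of \S\ref{ss:kernel}, its left side is the finite sum $\sum_\ol J^T_\ol(f_\Phi)$ and its right side is $\sum_\chi J^T_\chi(\Phi)$. The latter series converges absolutely in $\mathcal E$, so we may take purely polynomial parts term by term.
\end{proof}

\appendix
\section{A lemma}

\begin{lem}\label{lem:app}
Let $v_1,\dots,v_r\in\R^r$ be the rows of a positive definite matrix. For each $i$ let $\mathcal D_i$ be a finite product of operators $\partial_{v_i}-c$ with $c\in\C$.
\begin{enumerate}
\item The distributions $J$ on $\R^r$ with $\mathcal D_i\,\partial J/\partial t_i=0$ for all $i$ form a finite-dimensional space of exponential polynomials.
\item Suppose that all the constants $c$ are non-zero. Then an exponential polynomial annihilated by some $\mathcal D_i$ has purely polynomial part zero, and every $J$ as in {\rm(1)} has constant purely polynomial part.
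\end{enumerate}
\end{lem}

\begin{proof}
The symbols of the equations are the polynomials $z_i\prod_c(\langle v_i,z\rangle-c)$. At a common zero, each index $i$ satisfies either $z_i=0$ or $\langle v_i,z\rangle=c$ for one of its constants $c$. There are finitely many such linear systems, and each has a unique solution because the principal minors of the matrix are non-zero.

So the common zeros are finite in number. By the Nullstellensatz, the ideal generated by the symbols contains, for each $j$, a non-zero polynomial $g_j(z_j)$. Thus $J$ satisfies an ordinary differential equation $g_j(\partial/\partial t_j)J=0$ in each variable. It therefore lies in the tensor product of the solution spaces of these equations, which proves (1).

An operator with constant coefficients commutes with taking the purely polynomial part. If $c\ne0$, then $\partial_{v_i}-c$ is injective on polynomials. This gives the first assertion of (2). Applying it to each $\partial J/\partial t_i$ gives the second.
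\end{proof}

\end{document}
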